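# Meromorphic solutions of higher order semilinear evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ and $f$ be polynomials with $\deg L\ge3$ and $\deg f\ge2$. We show that every solution of $u_t=L(\partial_x)u+f(u)$ meromorphic in $\mathbb C^2$ is an elliptic or degenerate elliptic function of one linear combination of $x$ and $t$.

## 1. Introduction

By a classical theorem of Briot and Bouquet [2], a meromorphic function $y$ in the plane such that $y$ and $y'$ are algebraically dependent is elliptic, rational, or a rational function of an exponential $e^{az}$. These functions form the class $W$. For functions with a pole, $y'$ can be replaced by any higher derivative [6, 8]. The entire case was settled recently [9, 12].

Results of this kind are often applied to the travelling waves $u=U(x-vt)$ of non-integrable partial differential equations. Eremenko [7] found all meromorphic travelling waves of the Kuramoto–Sivashinsky equation, and his argument gives the following statement.

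**Theorem A.** *Suppose that an autonomous algebraic ordinary differential equation has a single term of top degree, and only finitely many formal Laurent solutions with a pole at $0$. Then its meromorphic solutions lie in $W$.*

This paper concerns the equations
$$u_t=L(\partial_x)u+f(u),\tag{1}$$
where $L$ and $f$ are polynomials with complex coefficients. The best known examples of order greater than two are the Swift–Hohenberg and extended Fisher–Kolmogorov equations. Both have the form
$$u_t=-u_{xxxx}+\beta u_{xx}+f(u),\qquad \beta\ne0,\quad\deg f=3.\tag{2}$$
Conte, Ng and Wong [5] proved the following result; see also Kudryashov and Sinelshchikov [11].

**Theorem B.** *The stationary meromorphic solutions of (2) lie in $W$, and they can be listed explicitly.*

These theorems assume that the solution depends on a single variable. They leave open the problem of finding all meromorphic solutions of the partial differential equation itself. Singularity analysis [4] and symmetry methods [3] construct particular solutions, but do not show that there are no others.

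For second order equations there are indeed others. Kawahara and Tanaka [10] found solutions in which two fronts merge. Also, $u_t=u_{xx}-2u^3$ is satisfied by $2xF(x^2+6t)$ whenever $F''=2F^3$; see [3].

We solve the problem for every order $n\ge3$, and we allow more general lower order terms than in (1). Let $d\ge2$ be an integer, put
$$p=n/(d-1),$$
and give $\partial_x^ju$ the weight $p+j$. Then $\partial_x^nu$ and $u^d$ have the same weight $p+n=dp$. Consider the equation
$$u_t=\partial_x^nu-u^d+G(u,\partial_xu,\dots,\partial_x^{n-1}u),\tag{3}$$
where $G$ is a polynomial with constant coefficients whose monomials have weight less than $p+n$. Multiplying $t$ and $u$ by constants brings (1) to this form, with $n=\deg L$ and $d=\deg f$.

**Theorem 1.** *Let $n\ge3$, and let $u$ be a solution of (3) meromorphic in $\mathbb C^2$. Then*
$$u(x,t)=U(ax+bt),\qquad\text{where } a,b\in\mathbb C \text{ and } U\in W.$$
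*If $d\geq 3$, one can take $a=1$.*

**Corollary.** *Every solution of (2) meromorphic in $\mathbb C^2$ is stationary. So Theorem B describes all such solutions.*

The examples above show that the condition $n\ge3$ is necessary. Our proof also gives a local statement: in any domain where a solution of (3) is meromorphic, its poles in the $x$-plane cannot collide (Lemma 7). Equations whose leading nonlinearity is $uu_x$, such as the Kuramoto–Sivashinsky equation, are not of the form (3), and we prove nothing about them.

The main part of the proof shows that the polar set consists of parallel lines. For this we apply the rescaling method of Zalcman [15], in the parabolic form of Poláčik, Quittner and Souplet [13], first to the solution and then to its polar set. We expand along polar curves as in Weiss, Tabor and Carnevale [14]. The relations between poles in the Appendix are of the kind studied by Airault, McKean and Moser [1].

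To show that $U\in W$, we deduce periodicity from the finiteness of the set of Laurent series of $U$. This argument goes back to Hille and was developed in [6, 7, 8]. For even $n$ the hypothesis of Theorem A can fail, and we obtain the finiteness by counting dimensions.

## 2. Preliminaries

Throughout, $n\geq3$. A *solution* is a meromorphic solution in a domain of $\mathbb C^2$, and $D$ is its polar set. We use the metric
$$\operatorname{dist}\big((x,t),(x',t')\big)=\max\{|x-x'|,\ |t-t'|^{1/n}\},$$
whose balls $B(z,r)$ are bidiscs. The letter $K$ denotes constants, which we take to be at least $1$.

The *rescaling* of $u$ at $(x_0,t_0)$ with factor $\rho>0$ is
$$u_\rho(x,t)=\rho^pu(x_0+\rho x,\ t_0+\rho^nt).$$
It satisfies (3) with each monomial of weight $w$ in $G$ multiplied by $\rho^{p+n-w}$. So limits of rescalings with $\rho\to0$ satisfy the homogeneous equation
$$u_t=\partial_x^nu-u^d.\tag{4}$$

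**Lemma 1.** *If a solution of (3) is holomorphic in $B(z,r)$, $r\le1$, then $|u(z)|\le Kr^{-p}$, where $K$ depends only on the equation. For (4) this holds for all $r>0$.*

*Proof.* Suppose that $r_k|u_k(z_k)|^{1/p}\to\infty$ for a sequence of such solutions. Put $\delta_k(z)=r_k/2-\operatorname{dist}(z,z_k)$. The function $\delta_k|u_k|^{1/p}$ attains its maximum $M_k$ on the closure of $B(z_k,r_k/2)$ at some point $w_k$, and $M_k\to\infty$.

Rescale $u_k$ at $w_k$ with factor $|u_k(w_k)|^{-1/p}$, which tends to $0$. The new function has modulus $1$ at the origin and is bounded by $2^p$ in $B(0,M_k/2)$. A subsequence converges to a bounded entire solution of (4), which must be a non-zero constant. But (4) has no such solution.

The last assertion follows because (4) is invariant under rescaling. ∎

We call a point of $D$ *regular* if near this point $D$ is the graph $x=\psi(t)$ of a holomorphic function. There we put $\xi=x-\psi(t)$ and $v=\dot\psi$, the dot meaning $d/dt$. We also use the notation
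$$[y]=y(y-1)\cdots(y-n+1),\qquad C=[-p],\qquad I(j)=[j-p]-dC,\qquad m=2p+n.$$

**Lemma 2.** *Let $u$ be a solution of (3).*

*a) If $D$ contains a piece of a line $t=t_0$, then $d=2$ and $u_x\equiv0$.*

*b) If $D$ has a regular point, then $p$ is an integer, and near this point*
$$u=\sum_{j\ge0}u_j(t)\,\xi^{j-p},\qquad u_0=c,\quad c^{d-1}=C.$$
*For $j\ge1$ we have*
$$I(j)u_j=\dot u_{j-n}-(j-n-p+1)\,v\,u_{j-n+1}+P_j(u_0,\dots,u_{j-1}).\tag{5}$$
*Here $u_i=0$ for $i<0$, and $P_j$ is a polynomial with constant coefficients. The sum of the indices in each monomial of $P_j$ is at most $j$, and equals $j$ in the case of (4).*

*c) Let $p$ and $j$ be positive integers. Then $I(j)=0$ if and only if $n$ is even and $j=m$.*

*Proof.* a) Near a generic point of the line, write $u=\sum_{j\ge0}A_j(x)(t-t_0)^{j-\mu}$ with $A_0\not\equiv0$ and $\mu\ge1$. Since $\deg G<d$, the pole of $u^d$ can be balanced only by $u_t$. Hence $d\mu=\mu+1$, so $d=2$, $\mu=1$ and $A_0=1$. The next coefficients express $(j+1)A_j$ as a polynomial in $A_0,\dots,A_{j-1}$ and their derivatives. So all the $A_j$ are constant.

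b) Let $\mu$ be the order of the pole. A monomial of degree $e$ and weight $w$ has a pole of order at most $w+e(\mu-p)$, and $u_t$ has a pole of order at most $\mu+1$. If $\mu>p$, then $u^d$ is the only term of highest order. If $\mu<p$, the same is true of $\partial_x^nu$. Thus $\mu=p$. Comparing the coefficients of $\xi^{j-p-n}$ gives the rest.

c) For $0<j<p+n$ we have $|[j-p]|<|C|$. For $j\ge p+n$ the numbers $[j-p]$ are positive and increasing, and $[m-p]=d|C|$. Finally, $C$ has the sign $(-1)^n$. ∎

One consequence is that *poles persist in the limit*. Suppose that rescaled solutions $u_k$ have polar sets $x=\psi_k(t)$ in a fixed neighbourhood of the graph of $\psi$, that $\psi_k\to\psi$, and that $u_k\to u$ locally uniformly off this graph. By the maximum principle in $x$, the holomorphic functions $(x-\psi_k)^pu_k$ converge across the graph. On the graph, the $(d-1)$-th power of their limit equals $C\neq0$. So $u$ has a pole of order $p$ there.

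We need more precise information for equation (4). Give the $k$-th derivative of $v$ the weight $(k+1)n-1$. By (5) and induction, $u_j$ is a homogeneous polynomial of weight $j$ in $v,\dot v,\dots$ when $j<m$. For these $j$, it follows that $u_j=0$ unless $j$ belongs to the semigroup generated by the weights,
$$S=\{0,\ n-1,\ 2n-2,\ 2n-1,\ 3n-3,\dots\}.$$
Moreover, $u_{n-1}=pcv/I(n-1)$. Since $2n-2$ and $m$ exceed $n$, we obtain
$$u^{d-1}=C\xi^{-n}+\gamma v\,\xi^{-1}+O(\xi),\qquad \gamma=\frac{nC}{I(n-1)}\ne0.\tag{6}$$
The number $\gamma$ does not depend on $c$. When $d=2$ we have $p=n$ and $|C|>n!$, so
$$\gamma=-\frac{n}{2-n!/|C|}<-\frac n2.\tag{7}$$

We will also use the differential polynomial
$$Q[u]=p\,uu_{xx}-(p+1)u_x^2$$
of weight $2p+2$. If $Q[u]\equiv0$, then $u^{-1/p}$ is linear in $x$, so $u(\cdot,t)$ has at most one pole. Direct substitution gives
$$Q[c\xi^{-p}+b\xi^{j-p}]=p\,j(j+1)\,cb\,\xi^{j-2p-2}+b^2Q[\xi^{j-p}].\tag{8}$$

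## 3. Proof of Theorem 1

We say that a solution in $\mathbb C^2$ has *parallel poles* if
$$D=\{(x,t):x-vt\in A\},$$
where $v$ is a constant and $A\subset\mathbb C$ is a non-empty set whose points are at mutual distances at least $5\epsilon$, for some $\epsilon>0$. We denote by $\delta(\zeta)$ the Euclidean distance from $\zeta$ to $A$.

**Lemma 3.** *Let $u$ be a solution of (3) with parallel poles. If a polynomial in $u$ and its derivatives is holomorphic and vanishes on $D$, then it vanishes identically. Moreover, $u=U(x-vt)$, and $U$ is bounded on the set $\delta\ge\epsilon$.*

*Proof.* By Lemma 1 and Cauchy's estimates, $u$ and each of its derivatives are bounded where $\delta(x-vt)\ge\epsilon$. So our polynomial is bounded on this set. By the maximum principle in $x$ it is bounded everywhere, hence constant, hence zero.

Since $v$ is constant, (5) shows that $u_j$ is constant for $j<m$. Therefore
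$$u_t+vu_x=\sum\dot u_j\xi^{j-p}=O(\xi^{p+n})$$
near $D$, and the first assertion gives $u_t+vu_x\equiv0$. ∎

**Lemma 4.** *If a solution of (4) has parallel poles, then $v=0$ and $A$ is a single point.*

*Proof.* If $v=0$, then $u=c\xi^{-p}+O(\xi^{m-p})$ near $D$, so $Q[u]=O(\xi^{n-2})$ by (8). Lemma 3 gives $Q[u]\equiv0$, and there is only one pole.

Now suppose that $v\ne0$. We may assume that $0\in A$. Write $u=U(x-vt)$ and $V=U^{d-1}$. If $\delta(\zeta)\ge\epsilon$, then the ball centred at $(\zeta,0)$ whose radius is a small fixed multiple of $\delta(\zeta)^{1/n}$ contains no poles. Lemma 1 gives
$$|V(\zeta)|\le K/\delta(\zeta)\qquad\text{for }\delta(\zeta)\ge\epsilon.\tag{9}$$
By (6), $V$ has the same residue $\gamma v\ne0$ at all points of $A$. We use this to bound the number $N(R)$ of these points in $|\zeta|\le R$.

For large $R$, choose a Lipschitz function $\chi\ge0$ with these properties:

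- it is supported in $|\zeta|\le2R$, and $|\nabla\chi|\le K/R$;
- it is constant on each disc $|\zeta-a|\le\epsilon$, $a\in A$;
- $\chi(a)=1$ for $a\in A$, $|a|\le R$.

To get such a function, compose a radial cut-off with the $2$-Lipschitz map that collapses each of these discs to its centre and is the identity outside the discs of radius $2\epsilon$.

Stokes' formula and (9) give
$$\pi|\gamma v|\,N(R)\le\left|\iint V\,\frac{\partial\chi}{\partial\bar\zeta}\right|\le\frac KR\iint_{|\zeta|\le2R}\frac1{\delta(\zeta)},$$
the integrals being taken with respect to area. For $|\zeta|\le2R$, the nearest point of $A$ has modulus at most $4R$. So the part of this disc where $\delta<s$ has area at most $\pi\min\{s^2N(4R),4R^2\}$. Integrating this bound against $s^{-2}ds$, we see that the last double integral is at most $4\pi R\sqrt{N(4R)}$. Thus
$$N(R)\le K\sqrt{N(4R)}.$$
By iteration, $N(R)\le K^2N(4^kR)^{1/2^k}$. Since $N(R)=O(R^2)$, letting $k\to\infty$ shows that $A$ consists of a finite number $N$ of points.

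By (9), $U$ is rational and vanishes at infinity. Then $U^{d-1}\sim N\gamma v/\zeta$ as $\zeta\to\infty$, which forces $d=2$. The terms with $\zeta^{-2}$ in the equation $-vU'=U^{(n)}-U^2$ now give $N\gamma=-1$. This contradicts (7). ∎

For a regular point $z=(x,t)$ of $D$, let $\Delta(z)$ be the distance from $x$ to the other poles of $u(\cdot,t)$, with $\Delta=\infty$ if there are none. Put
$$\lambda(z)=\max\{|v(z)|^{1/(n-1)},\ 1/\Delta(z)\}.$$
Rescaling with factor $\rho$ multiplies $\lambda$ by $\rho$.

**Lemma 5.** *Let $u$ be a solution of (3) in $B(z,r)$, $r\le1$. Suppose that $z\in D$ and that all points of $D$ are regular. Then $\lambda(z)\le K/r$, where $K$ depends only on the equation.*

*Proof.* Suppose that $r_k\lambda(z_k)\to\infty$ for a sequence of solutions, and define $\delta_k$ as in Lemma 1. Let $M_k$ be the supremum of $\delta_k\lambda$ over the polar points in $B(z_k,r_k/2)$. It is finite by regularity and compactness, and $M_k\to\infty$.

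Choose a polar point $w_k$ where $\delta_k\lambda\ge M_k/2$, and rescale at $w_k$ with factor $1/\lambda(w_k)\to0$. The resulting functions $u_k$ have polar sets $D_k\ni0$ with
$$\lambda(0)=1,\qquad \lambda\le4\quad\text{on }D_k\cap B(0,M_k/4).$$

Fix $R$ and let $k$ be large. A branch $x=\psi(t)$ of $D_k$ that meets $B(0,R)$ continues to the whole disc $|t|<R^n$. Indeed, $|\dot\psi|\le4^{n-1}$, so along a segment the branch stays in $B(0,M_k/4)$ and has a limit at the endpoint. This limit is again a regular point of $D_k$.

For each $t$, distinct branches are at distance at least $1/4$. Passing to a diagonal subsequence, we may therefore assume that the $D_k$ converge locally, branch by branch, to a union $D_\infty$ of graphs of entire functions with bounded derivative. These graphs are lines, and they are parallel because they stay at distance at least $1/4$.

By Lemma 1, the $u_k$ are locally uniformly bounded off $D_\infty$. Since poles persist, a subsequence converges to a solution of (4) with polar set $D_\infty$. The condition $\lambda(0)=1$ implies that either $|v|=1$ on $D_\infty$, or $D_\infty$ contains a second line. Both possibilities contradict Lemma 4. ∎

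To exclude non-regular points we need an algebraic fact, whose proof is in the Appendix.

**Lemma 6.** *Let $u$ be a rational solution of (4) with $u(\rho x,\rho^nt)=\rho^{-p}u(x,t)$ for $\rho>0$. Suppose that its polar set is given by*
$$\prod_{j=1}^N(x-y_jt^{1/n})=0,$$
*where $N\geq1$, the $y_j$ are distinct, and the product is a polynomial in $x$ and $t$. Then $N=1$.*

**Lemma 7.** *If $u$ is a solution of (3) with $u_x\not\equiv0$, then all points of $D$ are regular.*

*Proof.* Consider a point of $D$, say the origin. By Lemma 2 a), near this point $D$ is the zero set of a Weierstrass polynomial
$$\tau(x,t)=\prod_{j=1}^N\big(x-x_j(t)\big),$$
whose roots tend to $0$ with $t$ and are distinct for small $t\ne0$. We have to show that $N=1$.

For small $t\ne0$, the ball with centre $(x_j(t),t)$ and radius $|t|^{1/n}$ contains only regular points of $D$. Lemma 5 gives
$$|\dot x_j(t)|\le K|t|^{1/n-1},\qquad |x_j(t)-x_k(t)|\ge|t|^{1/n}/K\quad(j\ne k).$$
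So the Puiseux series of the roots have the form $x_j=y_jt^{1/n}+o(t^{1/n})$ with distinct $y_j$. As $\rho\to0$, the functions $\tau_\rho=\rho^{-N}\tau(\rho x,\rho^nt)$ converge to the polynomial $\tau_0=\prod(x-y_jt^{1/n})$.

The function $g=\tau^pu$ is holomorphic at the origin. By Lemma 1,
$$\rho^{-(N-1)p}g(\rho x,\rho^nt)=\tau_\rho^pu_\rho$$
stays locally bounded on $\{\tau_0\ne0\}$ as $\rho\to0$. Hence the Taylor series of $g$ contains no term $x^it^k$ with $i+nk<(N-1)p$, and the displayed functions converge to a polynomial $g_0$.

Thus $u_\rho\to g_0/\tau_0^p$. This limit solves (4), and since poles persist it satisfies the hypotheses of Lemma 6. So $N=1$. ∎

**Lemma 8.** *Let $U(x-vt)$ be a solution of (3) with parallel poles. Then only finitely many different Laurent series occur among the functions $U(a+\xi)$, $a\in A$.*

*Proof.* We use (5), where now $\dot u_j=0$. If $n$ is odd, the series is determined by $c$, which has $d-1$ possible values.

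Let $n$ be even. Then the series is determined by $c$ and $E=u_m$. The equations (5) with $j\ne m$ define a formal series $U_c(\xi,E)$ in which $u_j$ is a polynomial in $E$ of degree at most $j/m$. Let $J$ be the set of those $c$ that occur with infinitely many values of $E$. Suppose that $J$ has $k\ge1$ elements.

Give the monomial $E^i\xi^l$ the grade $mi-l$. The terms of $U_c$ have grade at most $p$, and those of grade $p$ add up to
$$U_c^0=c\xi^{-p}+E\xi^{m-p}+O(E^2).$$
If a differential polynomial $P$ is homogeneous of weight $h$, then the terms of $P[U_c]$ have grade at most $h$, and those of grade $h$ add up to $P[U_c^0]$. We apply this to
$$P=Q[U]^s\,U^a\,(U')^b,\qquad h=(2p+2)s+pa+(p+1)b.$$
By (8),
$$P[U_c^0]=\kappa\,c^{s+a+b}E^s\xi^{ms-h}+O(E^{s+1}),\tag{10}$$
where $\kappa\ne0$ does not depend on $c$.

The substitution $(a,b)\mapsto(a+p+1,b-p)$ preserves $h$ and increases $a+b$ by one. Since $p$ and $p+1$ are coprime, there is a constant $h_0$ with the following property. For each pair $(h,s)$ with $h-(2p+2)s\ge h_0$, we can select $k$ such polynomials with consecutive values of $a+b$. The number of selected polynomials with $h\le w$ is
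$$\frac{kw^2}{2(2p+2)}+O(w),\qquad w\to\infty.\tag{11}$$

We look for a linear combination $T$ of them such that $T[U]$ is holomorphic and vanishes at all points of $A$. For $c\in J$ it suffices that $T[U_c]$ contain no monomial $E^i\xi^l$ with $l\le0$ and $mi-l\le w$. Each of the finitely many series with $c\notin J$ imposes at most $w+1$ further conditions. Altogether we have at most
$$\frac{kw^2}{2m}+O(w)$$
homogeneous linear conditions. As $m>2p+2$, this is less than (11) for large $w$, so a non-trivial combination $T$ exists.

By Lemma 3, $T[U]\equiv0$. For $c\in J$, each coefficient of $T[U_c]$ is then a polynomial in $E$ with infinitely many roots, so $T[U_c]=0$.

Take the largest $h$ present in $T$, and the smallest $s$ present with this $h$. By (10), the coefficient of $E^s\xi^{ms-h}$ in $T[U_c]$ is a power of $c$ times a non-zero polynomial in $c$ of degree less than $k$. It cannot vanish at all $k$ points of $J$. This contradiction shows that $J$ is empty. ∎

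Now we finish the proof of Theorem 1. Let $u$ be a solution of (3) in $\mathbb C^2$.

*Case 1.* $D$ is empty. Then $u$ is bounded by Lemma 1, so it is constant.

*Case 2.* $D$ is not empty and $u_x\equiv0$. By Lemma 2 a) we have $d=2$. So $u(t)$ solves a Riccati equation with constant coefficients, and $u\in W$.

*Case 3.* $D$ is not empty and $u_x\not\equiv0$. By Lemma 7 all points of $D$ are regular, and Lemma 5 with $r=1$ gives $\lambda\le K$ on $D$. As in the proof of that lemma, each branch of $D$ continues to an entire function with bounded derivative. So $D$ is a union of uniformly separated lines, and $u$ has parallel poles. By Lemma 3, $u=U(x-vt)$.

Two poles of $U$ with the same Laurent series differ by a period. By Lemma 8, the set $A$ is therefore a finite union of cosets of the group of periods of $U$, which is discrete.

If this group has rank two, $U$ is elliptic. If it has rank one, then $U(\zeta)=R(e^{a\zeta})$, where $R$ is meromorphic in $\mathbb C^*$ with finitely many poles. By Lemma 3, $R$ is bounded near $0$ and $\infty$, so it is rational. If the group is trivial, $U$ itself is rational for the same reason. This proves Theorem 1. ∎

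*Proof of the Corollary.* Let $u$ be non-constant. Theorem 1 and its proof give $u=U(x-vt)$, where $U$ has a pole. After an affine change of $u$,
$$U''''-\beta U''-vU'+U^3+aU+b=0.$$
At a pole, $U=\sum u_j\xi^{j-2}$, where $u_0=c$, $c^2=-120$, and
$$u_1=0,\qquad u_2=-\frac{\beta c}{60},\qquad u_3=\frac{cv}{180},\qquad u_5=-\frac{2u_2u_3}{c}=\frac{\beta cv}{5400}.$$
Multiplying the equation by $U'$ shows that $v(U')^2$ is a derivative, so its residue $-12cvu_5$ is zero. Since $\beta\ne0$, we get $v=0$. ∎

This last step, for travelling waves of the Swift–Hohenberg equation, appears in [11].

## 4. Appendix

*Proof of Lemma 6.* The function $u$ is holomorphic at the points $(x,0)$ with $x\ne0$. Homogeneity and (4) give
$$u=\sum_{k\ge0}a_kt^kx^{-p-nk},\qquad a_1=a_0(C-a_0^{d-1}).\tag{12}$$
From now on we put $t=1$. At the pole $x=y_j$ we have
$$v=y_j/n,\qquad \dot v=-(n-1)y_j/n^2.\tag{13}$$
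The rational function $u^{d-1}$ vanishes at infinity, so by (6)
$$u^{d-1}=\sum_{j=1}^N\left(\frac C{(x-y_j)^n}+\frac{\gamma\,y_j}{n(x-y_j)}\right).\tag{14}$$

Suppose first that $n$ is odd. The expansion (6) has no constant term, so for each $j$
$$\sum_{k\ne j}\left(\frac C{(y_j-y_k)^n}+\frac{\gamma\,y_k}{n(y_j-y_k)}\right)=0.$$
Add these equations. The first terms cancel in pairs, and each unordered pair $\{j,k\}$ contributes $-\gamma/n$ through the second terms. So $\binom N2=0$, and $N=1$.

Now let $n$ be even, and put $\sigma_k=\sum_jy_j^k$. We will compare expansions at infinity, where the coefficient of $x^{-M}$ in $(x-y)^{-k}$ is $\binom{M-1}{k-1}y^{M-k}$. If $\sigma_n=0$, the coefficients of $x^{-n}$ and $x^{-2n}$ in (14) give
$$a_0^{d-1}=NC,\qquad (d-1)a_0^{d-2}a_1=\gamma\sigma_{2n}/n.\tag{15}$$
If also $\sigma_{2n}=0$, then $a_0\ne0$ and $a_1=0$, and (12) yields $N=1$. So it is enough to show that $\sigma_n=\sigma_{2n}=0$.

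Write $Q=Q[u]$. By (8) with $j=-n$,
$$Q=pn(n-1)\,a_0a_1\,x^{-2p-n-2}+O(x^{-2p-2n-2}),\qquad x\to\infty.\tag{16}$$

We claim that *all residues of $Q$ are zero*. If $y_j=0$, then $v\equiv0$ on this branch and $Q=O(\xi^{n-2})$. Let $y_j\ne0$, so that $v\ne0$. For even $n$, the product $u_x\partial_x^nu$ is the $x$-derivative of a differential polynomial, a fact used for a similar purpose in [8]. By (4), $u_tu_x$ then has zero residue. Since $u_t=-vu_x+\sum\dot u_i\xi^{i-p}$, this means that
$$v\operatorname{Res}u_x^2=\sum_{i+l=2p}(l-p)\,\dot u_iu_l.$$
All indices here are less than $m$, so the sum vanishes unless $2p\in S$. We have $2p\le2n$, and the only even element of $S$ in $[1,2n]$ is $2n-2$. But $p\ne n-1$, because $p$ divides $n$. Thus
$$\operatorname{Res}Q=-(2p+1)\operatorname{Res}u_x^2=0,$$
as claimed.

*Case 1.* $d\ge4$. Then $n\ge3p$ and $n\ge4$, so $n\ge2p+2$. At each pole, $Q=O(\xi^{n-3-2p})=O(\xi^{-1})$. By the claim, $Q$ has no poles. Hence $Q\equiv0$ by (16), and this gives $N=1$ directly.

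*Case 2.* $d=3$. Here $2p=n$ and $cu_{n-1}=\gamma v/2$. By (8), at each pole
$$Q=\tfrac12pn(n-1)\gamma v\,\xi^{-3}+O(\xi^{n-4}).$$
Therefore
$$Q=pn(n-1)\frac\gamma{2n}\sum_j\frac{y_j}{(x-y_j)^3}.$$
Compare this with (16). The coefficient of $x^{-n-2}$ gives $\sigma_n=0$. The coefficient of $x^{-2n-2}$ gives
$$2a_0a_1=\binom{2n+1}2\frac{\gamma\sigma_{2n}}n.$$
On the other hand, (15) says that $2a_0a_1=\gamma\sigma_{2n}/n$. So $\sigma_{2n}=0$.

*Case 3.* $d=2$. Here $p=n$, $c=C$ and $I(2n-2)=I(2n-1)=-2C$. From (5),
$$u_{n-1}=\gamma v,\qquad u_{2n-2}=-\frac{\gamma(1+\gamma)}{2C}\,v^2,\qquad u_{2n-1}=-\frac\gamma{2C}\,\dot v.$$
Using (8) and $Q[\xi^{-1}]=(n-1)\xi^{-4}$, we get
$$Q=b_1v\,\xi^{-n-3}-b_2v^2\xi^{-4}+b_3\dot v\,\xi^{-3}+O(\xi^{n-5}),$$
where
$$b_1=n^2(n-1)C\gamma,\qquad b_2=(n-1)\big(n(2n-1)\gamma(1+\gamma)-\gamma^2\big),\qquad b_3=-n^2(2n-1)\gamma.$$
The remainder is holomorphic; for $n=4$ this follows from the claim. By (7), $\gamma<-2$, so $b_2>0$ and $b_3>0$. Substituting (13), we find
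$$Q=\sum_j\left(\frac{b_1}n\frac{y_j}{(x-y_j)^{n+3}}-\frac{b_2}{n^2}\frac{y_j^2}{(x-y_j)^4}-\frac{(n-1)b_3}{n^2}\frac{y_j}{(x-y_j)^3}\right).$$
At infinity, the coefficient of $x^{-n-2}$ is a negative multiple of $\sigma_n$. The coefficient of $x^{-2n-2}$ is a multiple of $\sigma_n$ plus a negative multiple of $\sigma_{2n}$. Both coefficients vanish, since $Q=O(x^{-3n-2})$ by (16). So $\sigma_n=\sigma_{2n}=0$, and the lemma is proved. ∎
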